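\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\epsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\vspace{3mm}}

\title{Non-Rohlin flows on the Cuntz algebra $\calO_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct continuum many flows on $\calO_\infty$, no two cocycle conjugate, which are outer, have no KMS states and have simple crossed products, but lack the Rohlin property. The crossed products are traceless without being purely infinite, while the tensor square of each flow is the Rohlin flow. We also construct an outer action of $\R^2$ on $\calO_\infty\otimes\calK$ which lacks the Rohlin property although its crossed product is purely infinite and simple and all its one-parameter subgroups are Rohlin flows.
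\end{abstract}

\section{Introduction}

A flow $\alpha$ on a unital C$^*$-algebra is a Rohlin flow if each $p\in\R$ admits a central sequence of unitaries $(u_n)$ with $\max_{|t|\leq1}\|\alpha_t(u_n)-e^{ipt}u_n\|\to0$. Bratteli, Kishimoto and Robinson \cite{BKR} found such flows among the quasi-free flows on $\calO_\infty$, and so on every unital Kirchberg algebra (separable, nuclear, purely infinite and simple). Szab\'o \cite{Sz21} then proved Kishimoto's conjecture that a Kirchberg algebra has only one Rohlin flow up to cocycle conjugacy. The problem that remains is to recognize this flow.

Some necessary conditions are classical. A Rohlin flow on a unital Kirchberg algebra is {\em outer}, i.e., $\alpha_t$ is not inner for $t\neq0$. Its crossed product is simple and purely infinite \cite{K96}, and in particular there are no KMS states. In all the neighbouring situations outerness, simplicity and the absence of KMS states are enough.

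For a quasi-free flow on $\calO_n$ with $n$ finite, a simple crossed product either carries a trace coming from a KMS state or is purely infinite \cite{KK96,KK97}, and in the second case the flow is Rohlin \cite{K05}. An automorphism of a unital Kirchberg algebra has the Rohlin property once its non-zero powers are outer \cite{Nak}. Every action of a countable amenable group on a Kirchberg algebra absorbs the trivial action on $\calO_\infty$ \cite{Sz18}, and the outer ones are classified by equivariant KK-theory \cite{GS}. For the hyperfinite II$_1$ factor, Houdayer and Marrakchi showed that an almost periodic outer flow with factorial crossed product is Rohlin \cite[Theorem 7.1]{HM1}; see \cite{HM2} for general flows.

We shall show that flows on Kirchberg algebras behave differently, even in the almost periodic case. Below $\calZ$ is the Jiang--Su algebra, and {\em traceless} means that there is no non-zero densely defined lower semicontinuous trace.

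\begin{theo}\label{main}
There are almost periodic flows $\alpha^\sigma$, $\sigma\in\{0,1\}^\N$, on $\calO_\infty$ with the following properties.
\begin{enumerate}
\item $\alpha^\sigma$ is outer, has an invariant pure state, and has no KMS state at any inverse temperature $\beta\in\R$.
\item $\calO_\infty\times_{\alpha^\sigma}\R$ is simple and traceless but not purely infinite. Hence $\alpha^\sigma$ is not a Rohlin flow and is not cocycle conjugate to $\alpha^\sigma\otimes\id_\calZ$.
\item $\alpha^\sigma\otimes\alpha^\sigma$ is a Rohlin flow on $\calO_\infty\otimes\calO_\infty\cong\calO_\infty$.
\item $\alpha^\sigma$ and $\alpha^{\sigma'}$ are cocycle conjugate only if $\sigma=\sigma'$.
\end{enumerate}
\end{theo}

Thus the dichotomy of \cite{KK96,KK97} does not extend to general flows, and the absorption theorem of \cite{Sz18} fails for outer flows with simple crossed product. Moreover the unique Rohlin flow on $\calO_\infty$ has continuum many tensor square roots. The first two phenomena are not special to $\calO_\infty$.

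\begin{theo}\label{uct}
Every unital Kirchberg algebra satisfying the universal coefficient theorem has an outer flow whose crossed product is simple and traceless but not purely infinite.
\end{theo}

One may then assume outright that the crossed product is purely infinite and simple, as in the criterion of \cite{K05} for quasi-free flows, and ask whether outerness gives the Rohlin property. We do not settle this question for flows; Theorem \ref{main} shows only that pure infiniteness cannot be replaced by tracelessness. For two parameters we can answer it, and the answer is negative. (The Rohlin property for $\R^2$, and for non-unital algebras, is defined by eigenunitaries in the central sequence algebra; see \cite{Sz19,GS}.) Let $\calK$ denote the compact operators.

\begin{theo}\label{two}
There is an outer action $\theta$ of $\R^2$ on $\calO_\infty\otimes\calK$ such that
\begin{enumerate}
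\item $(\calO_\infty\otimes\calK)\times_\theta\R^2$ is purely infinite and simple;
\item for each $v\neq0$ the flow $t\mapsto\theta_{tv}$ is a cocycle perturbation of $\gamma\otimes\id_\calK$ with $\gamma$ a Rohlin flow on $\calO_\infty$;
\item $\theta$ does not have the Rohlin property and is not cocycle conjugate to $\theta\otimes\id_\calZ$.
\end{enumerate}
\end{theo}

We now outline the construction. We realize $\calO_\infty$ as a Toeplitz algebra in the sense of Pimsner \cite{Pim}, over a contractible space containing an infinite product of projective spaces. The actions are quasi-free with respect to this presentation; see \cite{MS} for recent work on such flows. The correspondence contains many copies of certain line bundles. Together these copies have a nowhere vanishing section, and this makes the algebra purely infinite. But the copies are given well separated energies, so that a short energy interval meets only few of them. The part of the Fock module lying in such an interval then retains a non-zero Euler class, and this is seen by the crossed product.

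The use of Euler classes is due to Villadsen \cite{Vil}. The combination of point evaluations, shifts of coordinates and a matching of line bundles to coordinates is adapted from R\o rdam's simple C$^*$-algebra with a finite and an infinite projection \cite{Ror03}. Our proof of pure infiniteness is modelled on Kumjian's \cite{Kum}, and Lemma \ref{crit} is an equivariant form of an argument of Kirchberg and Phillips \cite{KP}. What is added here is the separation by energy, which lets pure infiniteness and R\o rdam's obstruction live in the same algebra.

Section 2 contains the construction and Section 3 the obstruction. In Section 4 we prove the Rohlin property for the flows which have it. Theorems \ref{main} and \ref{uct} are proved in Section 5, and Theorem \ref{two} in Section 6.

\section{The model}

Fix $d\in\{1,2\}$. Given an action $\alpha$ of $\R^d$, we say that $y$ has {\em energy} $p\in\R^d$ if $\alpha_t(y)=e^{i\lan p,t\ran}y$ for all $t$.

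For $N\geq1$ let $Z_N$ be the closed unit ball of $\C^{N+1}$ modulo multiplication by $\T$. This is the cone over $\partial Z_N=\C P^N$, so it is contractible. We use two Hilbert $C(Z_N)$-modules, both with inner product $\overline{f}g$. The module $M^1$ consists of the continuous functions on the ball with $f(\zeta z)=\zeta f(z)$ for $\zeta\in\T$. The module $M^0$ consists of the $f\in C(Z_N)$ vanishing on $\partial Z_N$. All their fibres have dimension at most one. Over $\partial Z_N$ the module $M^0$ is zero, and $M^1$ is the module of sections of the hyperplane bundle. The coordinates $z_0,\ldots,z_N$ belong to $M^1$, the function $\rho=(1-|z|^2)^{1/2}$ belongs to $M^0$, and
$$
\sum_a|z_a|^2+\rho^2=1.
$$

We next define an alphabet with finitely many letters of each {\em level} $j=1,2,\ldots$. Suppose the letters of level less than $j$ have been defined. Let $N_j$ be the number of words of length at most $j^2$ in these letters, counting the empty word $\emptyset$. Set
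$$
I_j=\{-N_j,\ldots,N_j\}\ \ (d=1),\qquad I_j=\{-2jN_j,\ldots,2jN_j\}^2\ \ (d=2).
$$
The letters of level $j$ are the triples $(j,i,\kappa)$ with $i\in I_j$ and $\kappa\in\{0,1\}$.

Let $U$ be the set of pairs $(k,v)$ with $k\in\N$ and $v$ a word, and put
$$
X=\prod_{(k,v)\in U}Z_{N_k},\qquad Y=\prod_{(k,v)\in U}\partial Z_{N_k}\subset X.
$$
Then $X$ is compact, metrizable and contractible. Let $F_j$ be the set of $(k,v)\in U$ such that $k<j$, $|v|<j$, and all letters of $v$ have level less than $j$. These finite sets increase to $U$.

We partition $\N$ into infinite sets $J_1,J_2,\ldots$ and choose $(c_j,q_j)\in X\times\R^d$ so that the points with $j\in J_b$ are dense for each $b$. As there are no isolated points, every point of $X\times\R^d$ is a limit along a subsequence of each $J_b$. For a letter $e$ of level $j$ define $\varphi_e:X\to X$ by
$$
\varphi_e(x)_{(k,v)}=\begin{cases}(c_j)_{(k,v)}&\text{if }(k,v)\in F_j,\\ x_{(k,ve)}&\text{otherwise.}\end{cases}
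$$
For $e=(j,i,\kappa)$ let $E_e$ be the pull-back of $M^\kappa$ to $X$ along the coordinate $(j,\emptyset)$. We let $f\in C(X)$ act on the left of $E_e$ as multiplication by $f\circ\varphi_e$. For a word $w=e_1\cdots e_n$ put $E_w=E_{e_1}\otimes_{C(X)}\cdots\otimes_{C(X)}E_{e_n}$, and put $E_\emptyset=C(X)$. The Fock module is $\F=\bigoplus_wE_w$, with vacuum $\Omega=1\in E_\emptyset$.

Let $A$ be the C$^*$-algebra of operators on $\F$ generated by $C(X)$ and the creation operators $T(\xi):\eta\mapsto\xi\otimes\eta$, where $\xi\in E_e$ and $e$ is any letter. This is the Toeplitz algebra of $\bigoplus_eE_e$. The space $A\Omega$ is dense in $\F$. For $c\in X$ we have the state $\omega_c(x)=\lan\Omega,x\Omega\ran(c)$, whose GNS representation $\pi_c$ acts on the fibre $\F_c$ with cyclic vector $\Omega_c$. We write $\omega_j$ for $\omega_{c_j}$.

Given positive integers $L_j$, set
$$
p(j,i,\kappa)=q_j+L_ji,\qquad p(e_1\cdots e_n)=p(e_1)+\cdots+p(e_n).
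$$
Let $U_t$ act on $E_w$ as the scalar $e^{i\lan p(w),t\ran}$. Then $\alpha_t=\Ad U_t$ is an action of $\R^d$ on $A$. It fixes $C(X)$ and each $\omega_c$, and $T(\xi)$ has energy $p(e)$ for $\xi\in E_e$. In particular the eigenelements span a dense subspace, i.e., $\alpha$ is almost periodic. Note that $A$ does not depend on $(L_j)$.

Let $A_n$ be the linear span of $C(X)$ and the monomials
$$
T(\xi_1)\cdots T(\xi_k)T(\eta_l)^*\cdots T(\eta_1)^*,\qquad k+l\geq1,
$$
in which only letters of level less than $n$ occur. The union of the $A_n$ is dense in $A$. Let $P_j$ be the projection of $\F$ onto the sum of those $E_w$ for which $w$ begins with a letter of level $j$.

\begin{lem}\label{comp}
For each $x\in A$ we have $\|P_jxP_{j'}-\delta_{jj'}\omega_j(x)P_j\|\to0$ as $j,j'\to\infty$.
\end{lem}
\begin{pf}
Let $x$ be one of the above monomials in $A_n$ and let $j,j'\geq n$. Then $\omega_j(x)=0$, and either $P_jx=0$ or $xP_{j'}=0$. An element $f\in C(X)$ commutes with $P_j$, and
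$$
\|(f-f(c_j))P_j\|\leq\max_e\|f\circ\varphi_e-f(c_j)\|,
$$
where $e$ runs over the letters of level $j$. This tends to zero because $\varphi_e(x)$ agrees with $c_j$ on $F_j$. The general case follows by density.
\end{pf}

We write $T^a_{j,i}$ for the creation operator of $z_a\in E_{(j,i,1)}$ and $S_{j,i}$ for that of $\rho\in E_{(j,i,0)}$. Creation operators of different letters have orthogonal ranges, while
$$
(T^a_{j,i})^*T^b_{j,i}=\overline{z}_az_b,\qquad S_{j,i}^*S_{j,i}=\rho^2,
$$
as functions of the coordinate $(j,\emptyset)$. Hence any distinct $i_0,\ldots,i_{N_j}\in I_j$ give an isometry
\begin{equation}\label{tj}
t_j=\sum_{a=0}^{N_j}T^a_{j,i_a}+S_{j,0}
\end{equation}
with $P_jt_j=t_j$. Its summands have different energies. We will also use the elements
$$
y_{j,a}=T^a_{j,0}\quad(0\leq a\leq N_j),\qquad y_{j,N_j+1}=S_{j,0},
$$
which all have energy $q_j$. They satisfy
\begin{equation}\label{yj}
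\sum_ay_{j,a}^*y_{j,a}=1,\qquad \sum_ay_{j,a}y_{j,a}^*\leq P_j.
\end{equation}
For the inequality, note that the rank-one operator defined by $z_a$ on $M^1$ is multiplication by $|z_a|^2$, and similarly for $\rho$. By Lemma \ref{comp}, for all $x\in A$,
\begin{equation}\label{exc}
t_j^*xt_j-\omega_j(x)1\to0,\qquad \sum_ay_{j,a}^*xy_{j,a}-\omega_j(x)1\to0.
\end{equation}

\begin{prop}\label{oinf}
$A\cong\calO_\infty$.
\end{prop}
\begin{pf}
Let $x\in A$ be positive and non-zero. Since $A\Omega$ is dense, there are $b\in A$ and $c\in X$ with $\omega_c(b^*xb)>0$. By (\ref{exc}), $t_j^*b^*xbt_j$ is invertible for large $j$ with $c_j$ close to $c$. So $A$ is purely infinite and simple.

By (\ref{exc}) the left action of $C(X)$ on $\bigoplus_eE_e$ is faithful. The Toeplitz algebra of a correspondence over a nuclear algebra is nuclear \cite[Theorem 7.2]{Kat}, and the inclusion $C(X)\subset A$ is a KK-equivalence \cite[Theorem 4.4]{Pim}. As $X$ is contractible, $A$ satisfies the universal coefficient theorem and $(K_0(A),[1],K_1(A))=(\Z,1,0)$. The Kirchberg--Phillips theorem \cite{Phi} gives the result.
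\end{pf}

Let $B=A\times_\alpha\R^d$. We write the canonical unitary group as $e^{i\lan t,H\ran}$, so that the elements $xg(H)$, with $x\in A$ and $g\in C_0(\R^d)$, span a dense subspace of $B$. If $y$ has energy $q$ then $g(H)y=yg(H+q)$.

\begin{prop}\label{soft}
The action $\alpha$ is outer, each $\omega_c$ is pure, and $B$ is simple and traceless. If $d=1$, there is no KMS state at any $\beta\in\R$.
\end{prop}
\begin{pf}
Suppose $\alpha_t=\Ad u$. Then $\sum_ay_{j,a}^*uy_{j,a}=e^{i\lan q_j,t\ran}u$, so $u$ is a scalar by (\ref{exc}). Hence $e^{i\lan q_j,t\ran}=1$ for all $j$, and $t=0$.

The common kernel of the operators $\pi_c(T(\xi))^*$ is $\C\Omega_c$. An operator commuting with $\pi_c(A)$ therefore preserves $\C\Omega_c$, and it is a scalar as $\Omega_c$ is cyclic. So $\omega_c$ is pure.

The maps $\Phi_j(b)=\sum_ay_{j,a}^*by_{j,a}$ are contractions of $B$ which preserve every closed ideal. Along a subsequence with $(c_j,q_j)\to(c,q)$ they converge pointwise, by (\ref{exc}), to a map $\Phi_{c,q}$ of $B$ into $C_0(\R^d)=\{g(H)\}$ with
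$$
\Phi_{c,q}(xg(H))=\omega_c(x)g(H+q).
$$
Fix $c$, and for $r\in\R^d$ let $\pi_{c,r}$ be the representation of $B$ on $\F_c$ given by $\pi_c$ and $e^{i\lan r,t\ran}U_t$. Then $\Phi_{c,0}(b)$ is the function $r\mapsto\lan\Omega_c,\pi_{c,r}(b)\Omega_c\ran$. The direct integral of the $\pi_{c,r}$ is the regular representation induced from $\pi_c$, which is faithful. Since $\Omega_c$ is cyclic for $A$, it follows that $\Phi_{c,0}$ does not vanish on any non-zero closed ideal $J$. Thus $J\cap C_0(\R^d)$ is a non-zero ideal of $C_0(\R^d)$. The maps $\Phi_{c,q}$ show that it is translation invariant. So $J\supset C_0(\R^d)$ and $J=B$.

Let $\tau$ be a densely defined lower semicontinuous trace on $B$, and let $g\geq0$ be a non-zero function of compact support. Then $\tau(g(H))<\infty$. By (\ref{yj}),
$$
\sum_j\tau(g(H+q_j))=\sum_{j,a}\tau\big(g(H)^{1/2}y_{j,a}y_{j,a}^*g(H)^{1/2}\big)\leq\tau(g(H)).
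$$
So the terms on the left tend to zero. Taking a subsequence with $q_j\to0$, we get $\tau(g(H))=0$ by semicontinuity, and $\tau=0$ by simplicity.

Finally a KMS state $\psi$ at $\beta$ would satisfy $\sum_a\psi(y_{j,a}y_{j,a}^*)=e^{-\beta q_j}$, whence $\sum_je^{-\beta q_j}\leq1$. This is impossible, since infinitely many $q_j$ lie in $[-1,1]$.
\end{pf}

\section{The Euler class obstruction}

We first describe $E_w$ over $Y$. Let $w=e_1\cdots e_n$ be a non-empty word and let $j_m$ be the level of $e_m$. The fibre of $E_w$ at $x$ is
$$
\bigotimes_{m=1}^n(E_{e_m})_{\varphi_{e_{m+1}}\circ\cdots\circ\varphi_{e_n}(x)},
$$
and the $m$-th factor depends only on the coordinate $(j_m,\emptyset)$ of the indicated point. We say that the position $m$ is {\em erased at} $r$, where $m<r\leq n$, if
$$
(j_m,\,e_{m+1}\cdots e_{r-1})\in F_{j_r}.
$$
If $m$ is erased at some $r$, the coordinate in question does not depend on $x$. Otherwise we say that $m$ {\em survives}; the coordinate is then $x_{(j_m,e_{m+1}\cdots e_n)}$. The position $n$ always survives.

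It follows that the restriction $E_w|Y$ is either zero or the module of sections of a line bundle. In the second case every surviving position carries a letter with $\kappa=1$, and the first Chern class is
\begin{equation}\label{chern}
c_1(E_w|Y)=\sum_{m\text{ survives}}h_{(j_m,e_{m+1}\cdots e_n)},
\end{equation}
where $h_u$ is the hyperplane class of the factor of $Y$ with index $u$. If $l$ is the first surviving position, we call $(j_l,e_{l+1}\cdots e_n)\in U$ the {\em label} of $w$ and $e_1\cdots e_{l-1}$ its {\em prefix}.

\begin{lem}\label{prefix}
The words with a given label $(j,v)$ have at most $N_j$ different prefixes.
\end{lem}
\begin{pf}
In the above notation $j=j_l$. Suppose that $m<l$ is erased at $r$. If $r>l$, then $e_l\cdots e_{r-1}$ is a final part of $e_{m+1}\cdots e_{r-1}$, and the definition of $F_{j_r}$ shows that $l$ is erased at $r$ too. Hence $r\leq l$.

We thus find $1=m_0<m_1<\cdots<m_s=l$ such that $m_{k-1}$ is erased at $m_k$. The block $e_{m_{k-1}}\cdots e_{m_k-1}$ has length at most $j_{m_k}$, and its letters have level less than $j_{m_k}$. In particular $j_{m_0}<\cdots<j_{m_s}=j$, so $s<j$. The prefix is therefore a word of length at most $j^2$ in letters of level less than $j$. There are $N_j$ such words.
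\end{pf}

In Section 5 we will need the obstruction for certain tensor products, so we state it with an auxiliary action.

\begin{prop}\label{euler}
Let $\mu$ be an action of $\R^d$ on a unital nuclear C$^*$-algebra $M$. Suppose there are a set $\Lambda\subset\Z^d$ containing $0$ and a unital covariant representation on $\ell^2(\Lambda)$ in which $\mu_t$ is implemented by the diagonal operator $(e^{i\lan r,t\ran})_{r\in\Lambda}$. Suppose also that, for each $j$, the map
$$
I_j\times\Lambda\ni(i,r)\mapsto L_ji+r
$$
is injective. Then $(A\otimes M)\times_{\alpha\otimes\mu}\R^d$ is not a purely infinite simple C$^*$-algebra. In particular, taking $M=\C$ and $\Lambda=\{0\}$, $B$ is not purely infinite.
\end{prop}
\begin{pf}
The crossed product acts on the Hilbert $C(Y)$-module
$$
(\F|Y)\otimes\ell^2(\Lambda)=\bigoplus_{(w,r)}E_w|Y,
$$
and $g(H)$ acts on the summand $(w,r)$ as the scalar $g(p(w)+r)$. Let $Q=(-1/2,1/2)^d$. Choose $g\geq0$ vanishing off $Q$ with $g(0)=1$, and let $\Omega_0$ be the unit section of the summand $(\emptyset,0)$.

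In a purely infinite simple algebra every non-zero positive element is properly infinite. So suppose that there are $x_1,x_2$ in the crossed product with
$$
\|x_a^*g(H)x_b-\delta_{ab}g(H)\|<1/4,\qquad a,b=1,2.
$$
The Gram matrix of the two sections $g(H)^{1/2}x_a\Omega_0$ is within $1/2$ of the identity at every point of $Y$. These sections lie in the sum of the summands with $p(w)+r\in Q$. After truncation to finitely many summands they are still everywhere linearly independent. As $\Lambda\subset\Z^d$, the only such summand with $w=\emptyset$ is $(\emptyset,0)$. Hence the vector bundle
$$
G=\C\oplus\bigoplus_{(w,r)\in W}E_w|Y
$$
contains a trivial subbundle of rank two, for some finite set $W$ of pairs with $w\neq\emptyset$, $E_w|Y\neq0$ and $p(w)+r\in Q$. Since $G$ has rank $|W|+1$, its Chern class of degree $|W|$ vanishes:
\begin{equation}\label{zero}
\prod_{(w,r)\in W}c_1(E_w|Y)=0.
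\end{equation}

We claim that at most $N_j$ pairs in $W$ have a given label $(j,v)$. The word of such a pair is $w=u\,(j,i,1)\,v$, where $u$ is its prefix, and
$$
p(w)+r=p(u)+q_j+p(v)+(L_ji+r).
$$
A translate of $Q$ contains at most one point of $\Z^d$. So $u$ determines $L_ji+r$, and hence $(i,r)$. The claim now follows from Lemma \ref{prefix}.

Fix all coordinates of $Y$ except the finitely many which occur in (\ref{chern}) for the pairs in $W$. The resulting product of projective spaces has cohomology ring $\Z[h_{(j,v)}]/(h_{(j,v)}^{N_j+1})$. By (\ref{chern}) the product in (\ref{zero}) is a polynomial in the $h_{(j,v)}$ with non-negative coefficients. The monomial obtained by choosing the label of $w$ from each factor has a positive coefficient, and by the claim it is non-zero in this ring. This contradicts (\ref{zero}).
\end{pf}

\section{Rohlin property}

The isometries $t_j$ fail to give the Rohlin property only because their energy is not sharp. The next lemma makes this precise. Its proof ends with an appeal to \cite[Theorem 1.1]{BKR}: the quasi-free flow on $\calO_\infty$ whose generators have energies $p_1,p_2,\ldots$ is Rohlin if finitely many of the $p_k$ generate $\R$ as a closed subsemigroup.

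\begin{lem}\label{crit}
Let $\gamma$ be an almost periodic flow on a unital separable simple nuclear C$^*$-algebra $C$, and let $\omega$ be an invariant state. Let $\mu$ be a flow on a unital separable C$^*$-algebra $M$, and put $\theta=\gamma\otimes\mu$. Suppose there are isometries $s_n\in C\otimes M$ and $r_n\in\R$ such that
\begin{enumerate}
\item every real number is a limit point of $(r_n)$;
\item $\max_{|t|\leq1}\|\theta_t(s_n)-e^{ir_nt}s_n\|\to0$;
\item $s_n^*(x\otimes m)s_{n'}-\delta_{nn'}\omega(x)1\otimes m\to0$ as $n,n'\to\infty$, for all $x\in C$ and $m\in M$.
\end{enumerate}
Then $\theta$ has the Rohlin property.
\end{lem}
\begin{pf}
For $\xi=\sum_ka_k\otimes b_k$ and $\xi'=\sum_la_l'\otimes b_l'$ in the algebraic tensor product $C\odot C$, put
$$
\lan\xi,x\xi'\ran=\sum_{k,l}\omega(a_k^*xa_l')\,b_k^*b_l',\qquad \xi[n]=\sum_k(a_k\otimes1)s_n(b_k\otimes1).
$$
The sequence $(\xi[n])$ is bounded, and by (3)
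\begin{equation}\label{ip}
\xi[n]^*(x\otimes m)\xi'[n']-\delta_{nn'}\lan\xi,x\xi'\ran\otimes m\to0.
\end{equation}

Let $F\subset C$ be a finite set of eigenelements and let $\eps>0$. We claim that there are finitely many $\xi_l$ with
\begin{equation}\label{nuc}
\Big\|\sum_l\lan\xi_l,x\xi_l\ran-x\Big\|<\eps,\qquad x\in F.
\end{equation}
By nuclearity the identity is approximated on $F$ by a composition of completely positive maps $\phi:C\to M_N$ and $\psi:M_N\to C$. Since the matrix $(\psi(e_{kk'}))$ is positive, $\psi(e_{kk'})=\sum_ib_{ik}^*b_{ik'}$ for some $b_{ik}\in C$. The map $\phi$ corresponds to a positive functional on $M_N(C)$. As $\pi_\omega$ is faithful, this functional is a weak$^*$ limit of finite sums of vector functionals of $\id\otimes\pi_\omega$. So on $F$ the entries $\phi(x)_{kk'}$ are approximated by $\sum_{i'}\omega(a_{i'k}^*xa_{i'k'})$ for some $a_{i'k}\in C$. The elements $\sum_ka_{i'k}\otimes b_{ik}$ then satisfy (\ref{nuc}).

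We may take the $a$'s and $b$'s to be finite sums of eigenelements. Then $\xi_l$ is a finite sum $\sum_E\xi_l^E$, where $\xi_l^E$ has energy $E$ for $\gamma\otimes\gamma$. If $x$ has energy $r$, then $\lan\xi_l^E,x\xi_l^{E'}\ran$ has energy $r+E'-E$, because $\omega$ is invariant. Applying the mean of $e^{-irt}\gamma_t$ to (\ref{nuc}) removes the terms with $E\neq E'$ and does not increase the norm. We may thus assume that each $\xi_l$ has a definite energy $E_l$.

Given $p\in\R$, choose distinct large $n_l$ with $r_{n_l}$ close to $p-E_l$, and set $v=\sum_l\xi_l[n_l]$. By (2) we can make $\max_{|t|\leq1}\|\theta_t(v)-e^{ipt}v\|<\eps$. By (\ref{ip}) and (\ref{nuc}) we can also make
$$
\|v^*(x\otimes m)v-x\otimes m\|<\eps
$$
for $x\in F$ and $m$ in a given finite set of contractions. If an element $z$ is such that $v^*zv$, $v^*z^*zv$ and $v^*v$ are close to $z$, $z^*z$ and $1$, then expanding $(zv-vz)^*(zv-vz)$ shows that $zv-vz$ is small. Hence $v$ can be chosen almost isometric and almost commuting with any given finite set. Repeating the construction with new indices $n_l$, and with any other values of $p$, we obtain finitely many such elements whose ranges are almost orthogonal, by (\ref{ip}).

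Let $\ell^\infty_\theta$ be the algebra of bounded sequences in $C\otimes M$ on which $\theta$ acts continuously. We have shown that the relative commutant of $C\otimes M$ in $\ell^\infty_\theta/c_0$ contains isometries $V_1,V_2,\ldots$ with orthogonal ranges and with energies $1,-\sqrt2,0,0,\ldots$. They give a unital equivariant embedding of $\calO_\infty$, with a quasi-free flow which is Rohlin by \cite{BKR}. So for any $p$ and $\eps$ this relative commutant contains a unitary $u$ with $\max_{|t|\leq1}\|\theta_t(u)-e^{ipt}u\|<\eps$. A representing sequence of $u$ is equicontinuous, so its late terms satisfy the same estimate uniformly in $t$. Their polar parts give the Rohlin property.
\end{pf}

We will apply the lemma along subsequences of the following kind. Fix $c\in X$ and $b\in\N$. By density there is an increasing sequence in $J_b$ along which $c_j\to c$, and along which $(q_j)$ has every point of $\R^d$ as a limit point. We call such a sequence {\em admissible}. Along it $\omega_j\to\omega_c$ in the weak$^*$ topology.

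\begin{prop}\label{square}
If $d=1$, then $\alpha\otimes\alpha$ has the Rohlin property.
\end{prop}
\begin{pf}
Fix $j$, write $N=N_j$, and omit the index $j$ from the creation operators. With $a$ and $b$ running from $0$ to $N$, put
$$
s'=\sum_{a,b}T^a_{a+b-N}\otimes T^b_{N-a-b}+\sum_aT^a_a\otimes S_{-a}+\sum_aS_{-a}\otimes T^a_a+S_0\otimes S_0.
$$
Every term has energy $2q_j$. Using primes for the variables of the second factor, we have in $C(X)\otimes C(X)$
$$
s'^*s'=\sum_{m=0}^{2N}\Big|\sum_{a+b=m}z_az_b'\Big|^2+|z|^2\rho'^2+\rho^2|z'|^2+\rho^2\rho'^2.
$$
If $z$ and $z'$ are both non-zero, the first sum is positive, because the product of two non-zero polynomials is non-zero. If $z=0$ or $z'=0$, the remaining terms add up to $1$. So $s'^*s'$ is invertible, and $s_j=s'(s'^*s')^{-1/2}$ is an isometry of energy $2q_j$ with $(P_j\otimes P_j)s_j=s_j$.

By Lemma \ref{comp}, applied in both factors, the $s_j$ along an admissible sequence satisfy the hypotheses of Lemma \ref{crit} with $C=A\otimes A$, $\omega=\omega_c\otimes\omega_c$ and $M=\C$.
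\end{pf}

\section{Cocycle conjugacy}

In this section $d=1$. Choose positive integers $L_j^\nu$, for $j\in\N$ and $\nu\in\{0,1\}$, growing so fast that
\begin{equation}\label{lac}
\sum_{j,\nu}n_j^\nu L_j^\nu\neq0
\end{equation}
for every non-zero finitely supported family of integers with $|n_j^\nu|\leq2N_j$. For $\sigma\in\{0,1\}^\N$ let $\alpha^\sigma$ be the flow on $A$ obtained by taking $L_j=L_j^{\sigma(b)}$ for $j\in J_b$.

We tell these flows apart by tensoring them with product type flows. Let $M_{(b)}$ be the UHF algebra $\bigotimes_{j\in J_b}M_{N_j+1}$, and let $e^{(j)}_{kk'}$, $0\leq k,k'\leq N_j$, be the matrix units of its $j$-th factor. Let $\mu^{b,\nu}$ be the flow on $M_{(b)}$ for which $e^{(j)}_{kk'}$ has energy $-(k-k')L_j^\nu$.

\begin{prop}\label{res}
If $\sigma(b)=\nu$, then $\alpha^\sigma\otimes\mu^{b,\nu}$ has the Rohlin property. If $\sigma(b)\neq\nu$, it does not.
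\end{prop}
\begin{pf}
Suppose that $\sigma(b)=\nu$. For $j\in J_b$ put
$$
s_j=\sum_{k,k'=0}^{N_j}T^k_{j,k-k'}\otimes e^{(j)}_{kk'}+S_{j,0}\otimes1.
$$
Every term has energy $q_j$. For fixed $k$, different values of $k'$ give different letters, so $s_j^*s_j=(|z|^2+\rho^2)\otimes1=1$. Moreover $(P_j\otimes1)s_j=s_j$, and $s_j$ commutes with all factors of $M_{(b)}$ except the $j$-th. By Lemma \ref{comp} we can apply Lemma \ref{crit} along an admissible sequence in $J_b$.

Suppose that $\sigma(b)\neq\nu$. Consider the GNS representation of $M_{(b)}$ for the pure product state which is $1$ on every $e^{(j)}_{00}$. It has an orthonormal basis indexed by the finitely supported sequences $(k_j)_{j\in J_b}$ with $0\leq k_j\leq N_j$, and the basis vector $(k_j)$ has energy $-\sum_jk_jL_j^\nu$. By (\ref{lac}) these energies are distinct; let $\Lambda$ be the set they form. None of the numbers $L_j^\nu$, $j\in J_b$, is used by $\alpha^\sigma$. So (\ref{lac}) also gives the injectivity required in Proposition \ref{euler}, and the crossed product is not purely infinite and simple. Since $A\otimes M_{(b)}$ is a unital Kirchberg algebra, the flow is not Rohlin \cite{K96}.
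\end{pf}

\noindent{\it Proof of Theorem \ref{main}.}
We identify $A$ with $\calO_\infty$ by Proposition \ref{oinf}. Part (1) and the first sentence of (2) follow from Propositions \ref{soft} and \ref{euler}. A Rohlin flow would have a purely infinite crossed product \cite{K96}. If $\alpha^\sigma$ were cocycle conjugate to $\alpha^\sigma\otimes\id_\calZ$, its crossed product would be simple, nuclear, traceless and $\calZ$-stable, and hence purely infinite \cite[Corollary 5.1]{Ror04}. This proves (2). Part (3) is Proposition \ref{square}.

If $\alpha^\sigma$ and $\alpha^{\sigma'}$ are cocycle conjugate, then so are their tensor products with any $\mu^{b,\nu}$. The Rohlin property is invariant under cocycle conjugacy, so $\sigma=\sigma'$ by Proposition \ref{res}.
\hfill$\square$\vspace{3mm}

\noindent{\it Proof of Theorem \ref{uct}.}
Let $D$ be the given algebra. There is a non-empty second countable locally compact space $X_0$ such that $C_0(X_0)$ is KK-equivalent to $D$ \cite[\S23.10]{Bla}. We repeat the construction of Section 2 with $C_0(X_0\times X)$ in place of $C(X)$. The modules are pulled back from $X$, and $\varphi_e$ is replaced by $(x_0,x)\mapsto(d_j,\varphi_e(x))$, where the points $(d_j,c_j,q_j)$ are dense in $X_0\times X\times\R$. We obtain a separable nuclear algebra $A'$, KK-equivalent to $D$, with a flow $\alpha$ and crossed product $B'$.

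The states $\omega_c$ are now indexed by $c\in X_0\times X$, and Lemma \ref{comp} holds with the same proof. Let $k$ denote a function in $C_c(X_0)$ with $0\leq k\leq1$. Such functions form an $\alpha$-invariant approximate unit of $A'$. The operators $t_j$ and $y_{j,a}$ are still defined on $\F$, the products $t_jk$ and $y_{j,a}k$ belong to $A'$, and $kP_j=k(d_j)P_j$. The earlier arguments change as follows.

(a) In the proof of Proposition \ref{oinf}, the elements $(t_jk)^*b^*xb(t_jk)$ converge along a subsequence to a positive multiple of $k^2$. So every positive element is Cuntz dominated by $x$, and $A'$ is purely infinite and simple.

(b) Suppose $\alpha_t=\Ad u$ with $u$ a multiplier. Take a subsequence along which $d_j$ converges, and $k_0$ with $k_0(d_j)=1$ along it. Then $P_juP_j=P_jk_0uk_0P_j$ is asymptotically a scalar multiple of $P_j$. Since $\sum_a(y_{j,a}k)^*u(y_{j,a}k)=e^{iq_jt}k^2u$, we get $k^2u\in\C k^2$ for every $k$. So $u$ is a scalar, and $t=0$ as before.

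(c) With $y_{j,a}k$ in place of $y_{j,a}$, the map $\Phi_{c,q}$ sends $xg(H)$ to $\omega_c(x)k^2g(H+q)$. As before, a non-zero ideal of $B'$ contains $k^2g(H)$ for some $g\neq0$ and all $k$. Applying these maps again, it contains $k^2g(H+q)$ for all $k$ and $q$, and so it equals $B'$.

(d) Summing over the $j$ with $k(d_j)=1$, we have $\sum_{j,a}y_{j,a}k^2y_{j,a}^*\leq k^2$. Hence $\sum_j\tau(k^2g(H+q_j))\leq\tau(k^2g(H))<\infty$ for a trace $\tau$ and $g\geq0$ of compact support. If $k=1$ on a non-empty open set, these $j$ include a subsequence with $q_j\to0$, and again $\tau=0$.

(e) Choose $x_0$ and $k$ with $k(x_0)=1$. The proof of Proposition \ref{euler}, over $\{x_0\}\times Y$, shows that $kg(H)$ is not properly infinite.

By (a) there is a non-zero projection $f\in A'$ whose class corresponds to $[1_D]$, and $fA'f\cong D$ by \cite{Phi}. We may take $f$ in the domain of the generator $\delta$ of $\alpha$. With $h=i[\delta(f),f]$, the cocycle perturbation of $\alpha$ generated by $\delta+\mathrm{ad}\,ih$ fixes $f$, and we restrict it to $fA'f$. An automorphism which fixes a full projection and is inner on the corner is implemented by a multiplier, so the restricted flow is outer by (b). Its crossed product is a full corner of $B'$. By (c), (d) and (e) it is simple, traceless and not purely infinite.
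\hfill$\square$

\section{Actions of $\R^2$}

We now take $d=2$ and $L_j=1$, and keep the notation of Section 2. Thus $A\cong\calO_\infty$, the action $\alpha$ is outer, and $B=A\times_\alpha\R^2$ is simple and traceless but not purely infinite. The obstruction came from the fact that a small square contains at most one lattice point. A thin strip contains many, and so the obstruction disappears on every line.

\begin{lem}\label{line}
For each $v\neq0$ the flow $t\mapsto\alpha_{tv}$ has the Rohlin property.
\end{lem}
\begin{pf}
We may assume $|v|=1$. Let $G=2jN_j$. The values of $\lan i,v\ran$ for $i\in\{0,\ldots,G\}^2$ lie in a union of $2Gj$ intervals of length $1/j$. As $(G+1)^2>2GjN_j$, one of these intervals receives $N_j+1$ of the points. Subtracting one of them from each, we get distinct $i_0,\ldots,i_{N_j}\in I_j$ with $|\lan i_a,v\ran|\leq1/j$.

Define $t_j$ by (\ref{tj}) with these indices. Its summands have orthogonal ranges, so
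$$
\|\alpha_{tv}(t_j)-e^{i\lan q_j,v\ran t}t_j\|\leq|t|/j.
$$
By Lemma \ref{comp} we can apply Lemma \ref{crit}, with $M=\C$, along an admissible sequence.
\end{pf}

Let $W_t$, $t\in\R^2$, be the Weyl operators on $L^2(\R)$, so that
$$
W_sW_t=e^{i(s\wedge t)/2}W_{s+t}
$$
for a non-degenerate alternating form $\wedge$. Then $\theta_t=\alpha_t\otimes\Ad W_t$ is an action of $\R^2$ on $A\otimes\calK$.

\begin{lem}\label{twist}
$(A\otimes\calK)\times_\theta\R^2$ is purely infinite and simple.
\end{lem}
\begin{pf}
Multiply the canonical unitaries of the crossed product on the left by $1\otimes W_t^*$. This gives unitaries $\lambda_t$ which commute with $1\otimes\calK$, implement $\alpha$ on $A$, and satisfy $\lambda_s\lambda_t=e^{-i(s\wedge t)/2}\lambda_{s+t}$. So the crossed product is $B_W\otimes\calK$, where $B_W$ is the twisted crossed product generated by $A$ and $\lambda$. By the Stone--von Neumann theorem the integrals $\int f(t)\lambda_t\,dt$, $f\in L^1(\R^2)$, generate a copy $\calK_0$ of the compact operators. The elements $xk$, with $x\in A$ and $k\in\calK_0$, span a dense subspace of $B_W$.

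Fix $c\in X$, and represent $B_W$ on $\F_c\otimes L^2(\R)$ by $\pi_c\otimes1$ and $U_t\otimes\overline{W}_t$. The regular representation induced from $\pi_c$ is a multiple of this one, which is therefore faithful. Compression to $\Omega_c\otimes L^2(\R)$ gives a map $\Phi:B_W\to\calK_0$ with $\Phi(xk)=\omega_c(x)k$.

For $p\in\R^2$ define $p^\sharp\in\R^2$ by $s\wedge p^\sharp=\lan p,s\ran$ for all $s$. If $y\in A$ has energy $p$, then $y\lambda_{p^\sharp}$ commutes with every $\lambda_s$. Hence the multiplier
$$
\tilde t_j=\sum_aT^a_{j,i_a}\lambda_{(q_j+i_a)^\sharp}+S_{j,0}\lambda_{q_j^\sharp},
$$
made from the isometry (\ref{tj}), commutes with $\calK_0$.

Let $x\in A_n$ and $j\geq n$. If $T$ and $T'$ are summands of $t_j$, then $T^*xT'$ is zero when $T\neq T'$ and belongs to $C(X)$ when $T=T'$. As $\lambda$ commutes with $C(X)$, we get $\tilde t_j^*x\tilde t_j=t_j^*xt_j$. In particular the $\tilde t_j$ are isometries, and their ranges are mutually orthogonal. By (\ref{exc}) and density,
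$$
\tilde t_j^*b\tilde t_j\to\Phi(b),\qquad b\in B_W,
$$
along a subsequence with $c_j\to c$.

Let $b\in B_W$ be positive and non-zero. Since $\Omega_c$ is cyclic, $\Phi(x^*bx)\neq0$ for some $x\in A$. So $b$ Cuntz dominates a non-zero positive element of $\calK_0$, and hence a minimal projection $f$ of $\calK_0$. This projection is full in $B_W$. It is also properly infinite, as the partial isometries $\tilde t_1f$ and $\tilde t_2f$ show. Therefore $f$, and with it $b$, dominates every positive element of $B_W$.
\end{pf}

\noindent{\it Proof of Theorem \ref{two}.}
If $\theta_t$ were inner, then $\alpha_t\otimes\id_\calK$ would be implemented by a multiplier commuting with $1\otimes\calK$, that is, by a unitary of $A$. So $\theta$ is outer. Part (1) is Lemma \ref{twist}. Since $t\mapsto W_{tv}$ is a unitary group, part (2) follows from Lemma \ref{line}.

For (3), note that $W\otimes\overline{W}$ is a unitary representation of $\R^2$. So $\theta\otimes\Ad\overline{W}$ is a cocycle perturbation of $\alpha\otimes\id_\calK$, and its crossed product is $B\otimes\calK$. If $\theta$ were cocycle conjugate to $\theta\otimes\id_\calZ$ or to $\theta\otimes\id_{\calO_\infty}$, then $B\otimes\calK$ would be $\calZ$-stable. Being simple, nuclear and traceless, it would be purely infinite \cite{Ror04}, contrary to Proposition \ref{euler}. Finally, a Rohlin action of $\R^2$ on a separable $\calO_\infty$-stable algebra is cocycle conjugate to its tensor product with $\id_{\calO_\infty}$ \cite{Sz19,GS}. Hence $\theta$ does not have the Rohlin property.
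\hfill$\square$\vspace{3mm}

The last construction has no one-parameter counterpart, since every continuous $\T$-valued $2$-cocycle on $\R$ is a coboundary. We do not know whether an outer flow on a Kirchberg algebra with purely infinite simple crossed product can fail to be a Rohlin flow.

\end{document}
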